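\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tsb}{\mathcal{T}^{sb}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\op}{^{\rm op}}
\newcommand{\gen}[1]{\overline{\langle #1\rangle}}
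\newcommand{\D}[1]{\mathscr{D}(#1)}
\newcommand{\Db}[1]{\mathscr{D}^b(#1)}
\newcommand{\Kb}[1]{\mathscr{K}^b(#1)}
\newcommand{\Dqc}{\mathscr{D}_{\rm qc}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\fmod}{\text{-}\mathrm{mod}}
\newcommand{\Proj}{\text{-}\mathrm{Proj}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\newcommand{\Inj}{\text{-}\mathrm{Inj}}

\begin{document}

\begin{center}
{\Large\bf Bounded $t$-structures without finitistic dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: Primary 18G80; Secondary 16E10, 16E35, 16G10.}
\footnotetext{Keywords: Bounded $t$-structure; strongly bounded object; weak approximation; Noether algebra.}}

\begin{abstract}
We prove that the strongly bounded objects of a weakly approximable triangulated category carry a bounded $t$-structure if and only if they coincide with the bounded objects. Chen, Chen and Zhang obtained this under a finiteness assumption on the strong finitistic dimension, which is therefore superfluous. Weak approximability, in contrast, cannot be omitted. We also prove the unconditional analogue for perfect complexes over Noether algebras, including all Artin algebras, and show that it fails for coherent rings. This answers two questions of Biswas, Chen, Manali Rahul, Parker and Zheng.
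\end{abstract}

\section{Introduction}

For a triangulated category built from projective objects, the existence of a bounded $t$-structure (see \cite{BBD}) is expected to be a regularity condition. Antieau, Gepner and Heller conjectured in \cite{AGH} that the perfect complexes on a finite-dimensional noetherian scheme carry such a $t$-structure only if the scheme is regular. This was proved by Smith \cite{S} for affine schemes and by Neeman \cite{N24} in general, and the affine case was extended to arbitrary Krull dimension in \cite{CLMP}. Two categorical versions are known: one for compact objects, due to Biswas, Chen, Manali Rahul, Parker and Zheng \cite{BCRPZ}, and one for Neeman's strongly bounded objects, due to Chen, Chen and Zhang \cite{CCZ}. Each assumes that a certain finitistic dimension is finite. The aim of this paper is to determine when these assumptions can be removed.

Let $\T$ be a triangulated category with coproducts and a compact generator $G$. For $-\infty\le a\le b<\infty$, we write $\gen{G}^{[a,b]}$ for the closure of the objects $G[-i]$, $a\le i\le b$, under coproducts, direct summands and extensions. Let $(\T_G^{\le0},\T_G^{\ge1})$ be the $t$-structure generated by $G$ (see Lemma \ref{generated}). The following subcategories do not depend on $G$.

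\smallskip
$\bullet$ \emph{Bounded above} and \emph{bounded below objects}: $\T^-\coloneqq\bigcup_n\T_G^{\le n}$ and $\T^+\coloneqq\bigcup_n\T_G^{\ge -n}$;

$\bullet$ \emph{Bounded objects}: $\T^b\coloneqq\T^-\cap\T^+$;

$\bullet$ \emph{Strongly bounded objects}: $\Tsb\coloneqq\bigcup_{n\ge0}\gen{G}^{[-n,n]}\subseteq\T^-$.

\smallskip
\noindent For the derived category $\T=\D{R\Mod}$ of a ring $R$, one has $\T^b=\Db{R\Mod}$ and $\Tsb=\Kb{R\Proj}$, while the compact objects form $\Kb{R\proj}$. Here $R\Proj$, $R\proj$, $R\Inj$ and $R\fmod$ consist of the projective, finitely generated projective, injective and finitely presented left modules.

In \cite[Definition 1.2]{CCZ}, $\T$ is said to have \emph{finite strong finitistic dimension} if there is an integer $m$ such that each $X\in\Tsb$ with $\Hom(X,G[i])=0$ for all $i<0$ lies in $\gen{G}^{[n,m]}$ for some $n\le m$. Our starting point is the following result; weak approximability is recalled in Definition \ref{weak}.

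\begin{thm}{\rm\cite[Theorem 1.4]{CCZ}}\label{known}
Assume that $\T$ is weakly approximable and $G\in\T^b$.

$(1)$ Any two bounded $t$-structures on $\T^b$ are equivalent.

$(2)$ If $\T$ has finite strong finitistic dimension, then $\T^b$ is the only triangulated subcategory between $\Tsb$ and $\T^b$ with a bounded $t$-structure.
\end{thm}

The hypothesis in (2) is verified in \cite{CCZ} for Gorenstein categories and certain recollements of them. It is a real restriction. For $\T=\D{R\Mod}$, it forces $R\op$ to have finite little finitistic dimension (see \cite[Proposition 1.3(2)]{CCZ} and \cite[Section 1.1]{BCRPZ}). This fails for a polynomial ring in infinitely many variables and, according to the recent preprint \cite{O}, even for some finite-dimensional algebras.

Our main result is the following.

\begin{thm}\label{main}
Let $\T$ be a triangulated category with coproducts and a compact generator.

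$(1)$ Any two bounded $t$-structures on $\T^b$ are equivalent.

$(2)$ Assume that $\T$ is weakly approximable. A triangulated subcategory $\U$ with $\Tsb\subseteq\U\subseteq\T^-$ has a bounded $t$-structure if and only if $\U=\T^b$. In particular, $\Tsb$ has a bounded $t$-structure if and only if $\Tsb=\T^b$.
\end{thm}

Part (1) is an easy observation. For bounded derived categories of Grothendieck categories, such uniqueness was already known (see \cite[Remark 3.2]{CCZ}). Part (2) is a special case of Theorem \ref{abstract}, which involves no compact objects and can be dualized. The key point is that every object in the heart of a bounded $t$-structure on $\U$ is the zeroth cohomology of an object of $\gen{G}^{[-n,n]}$, with $n$ fixed. Closure of the latter category under coproducts then bounds the whole heart. As a consequence, the Gorenstein and properness assumptions disappear from \cite[Corollary 1.5]{CCZ}.

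\begin{cor}\label{app}
$(1)$ For any ring $R$, the category $\Kb{R\Proj}$ has a bounded $t$-structure if and only if $\Kb{R\Inj}$ has one, if and only if $R$ has finite left global dimension.

$(2)$ For any noetherian scheme $X$, the category $\Dqc(X)^{sb}$ has a bounded $t$-structure if and only if $X$ is regular of finite Krull dimension.
\end{cor}

We next turn to compact objects, where coproducts are not available. By \cite[Corollary 1.9]{BCRPZ}, if $R$ is left coherent, $R\op$ has finite little finitistic dimension and $\Kb{R\proj}$ has a bounded $t$-structure, then $R$ is \emph{left regular}: every finitely presented left module has finite projective dimension. Question 2 of \cite{BCRPZ} asks whether the finitistic dimension hypothesis can be dropped, and Question 1 asks the same for arbitrary triangulated categories with a classical generator. For Artin algebras, a positive answer is deduced there from the finitistic dimension conjecture. We give an unconditional answer for all \emph{Noether algebras}, that is, module-finite algebras over commutative noetherian rings.

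\begin{thm}\label{noether}
Let $\Lambda$ be a Noether algebra. A triangulated subcategory $\U$ with
$$\Kb{\Lambda\proj}\subseteq\U\subseteq\Db{\Lambda\fmod}$$
has a bounded $t$-structure if and only if $\U=\Db{\Lambda\fmod}$. In particular, for an Artin algebra $\Lambda$, the category $\Kb{\Lambda\proj}$ has a bounded $t$-structure if and only if $\Lambda$ has finite global dimension.
\end{thm}

For commutative $\Lambda$ and $\U=\Kb{\Lambda\proj}$, this is due to \cite{S,CLMP}. Finally, we show that the remaining hypotheses of Theorems \ref{main}(2) and \ref{noether} cannot be omitted.

\begin{thm}\label{sharp}
$(1)$ There is a triangulated category $\T$ with coproducts and a compact generator $G$ such that $\Hom(G,G[i])=0$ for $i\ne0,2$, and $\Tsb$ has a bounded $t$-structure, but $\Tsb\subsetneq\T^b$.

$(2)$ There is a left and right coherent ring $R$ such that $\Kb{R\proj}$ has a bounded $t$-structure, but $R$ is not left regular.

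$(3)$ For the same ring and $\T=\D{R\Mod}$, there is a triangulated subcategory $\U\ne\T^b$ with $\Tsb\subseteq\U\subseteq\T^+$ that has a bounded $t$-structure.
\end{thm}

The degree $2$ in (1) is the least possible, since the vanishing of $\Hom(G,G[i])$ for all $i\ge2$ implies weak approximability by \cite{BV}. Part (2) answers Question 2 of \cite{BCRPZ}, and with it Question 1, in the negative. We do not know whether Theorem \ref{noether} holds for all two-sided noetherian rings.

\emph{Structure of the paper:} Section \ref{sec2} contains the notation and some elementary lemmas. Theorem \ref{main} and Corollary \ref{app} are proved in Section \ref{sec3}, and Theorem \ref{noether} in Section \ref{sec4}. The examples of Theorem \ref{sharp} are constructed in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

All subcategories in this paper are full and closed under isomorphisms, and complexes are graded cohomologically.

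\subsection{$t$-structures and weak approximability}

For classes $\cX$ and $\cY$ in a triangulated category, $\cX*\cY$ consists of the objects $Z$ that fit into a triangle $X\to Z\to Y\to X[1]$ with $X\in\cX$ and $Y\in\cY$. This operation is associative, and $\cX^{*L}$ denotes the product of $L$ copies of $\cX$. A triangle with zero connecting morphism splits, so
\begin{equation}\label{swap}
\Hom(\cY,\cX[1])=0\quad\Longrightarrow\quad\cX*\cY\subseteq\cY*\cX.
\end{equation}

A \emph{$t$-structure} on a triangulated category $\cD$ is a pair $(\cD^{\le0},\cD^{\ge1})$ of subcategories with
$$\cD^{\le0}[1]\subseteq\cD^{\le0},\qquad\cD^{\ge1}[-1]\subseteq\cD^{\ge1},\qquad\Hom(\cD^{\le0},\cD^{\ge1})=0,\qquad\cD=\cD^{\le0}*\cD^{\ge1}.$$
Put $\cD^{\le n}=\cD^{\le0}[-n]$, $\cD^{\ge n+1}=\cD^{\ge1}[-n]$ and $\cD^{[a,b]}=\cD^{\ge a}\cap\cD^{\le b}$. The classes $\cD^{\le n}$ and $\cD^{\ge n+1}$ are the orthogonals of each other; hence they are closed under extensions and direct summands. We write $\tau^{\ge n}$ for the truncation functors and $H^i_\cD$ for the cohomology functors, which take values in the \emph{heart} $\cD^{[0,0]}$.

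The $t$-structure is \emph{bounded} if $\cD=\bigcup_n\cD^{[-n,n]}$. In that case, each $X\in\cD$ is a finite iterated extension of the objects $H^i_\cD(X)[-i]$. A second $t$-structure $(\cE^{\le0},\cE^{\ge1})$ on $\cD$ is \emph{equivalent} to the first if $\cD^{\le-n}\subseteq\cE^{\le0}\subseteq\cD^{\le n}$ for some $n$. See \cite[Section 1.3]{BBD} for the basic theory.

\begin{lem}{\rm\cite[Theorem A.1]{TLS}}\label{generated}
Let $G$ be a compact object of a triangulated category $\T$ with coproducts. Then
$$\T_G^{\le0}\coloneqq\gen{G}^{(-\infty,0]},\qquad\T_G^{\ge1}\coloneqq\{Y\in\T\mid\Hom(G[-i],Y)=0\text{ for all }i\le0\}$$
form a $t$-structure on $\T$. Both classes are closed under coproducts.
\end{lem}

This $t$-structure restricts to a bounded one on $\T^b$. By \cite[Facts 1.26]{N18}, Neeman's notion of weak approximability can be stated as follows, with any compact generator $G$.

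\begin{defn}{\rm\cite[Definition 1.25]{N18}}\label{weak}
The category $\T$ is \emph{weakly approximable} if there is an integer $A>0$ such that $\Hom(G[-A],\T_G^{\le0})=0$ and $\T_G^{\le0}\subseteq\gen{G}^{[-A,A]}*\T_G^{\le-1}$.
\end{defn}

\subsection{Approximating classes}

Let $\cD$ be a triangulated category with a bounded $t$-structure $(\cD^{\le0},\cD^{\ge1})$. We isolate the part of Definition \ref{weak} that will be used.

\begin{defn}
A class $\cP$ of objects of $\cD$ is \emph{approximating} if $\cD^{\le0}\subseteq\cP*\cD^{\le-1}$. It is \emph{closed under countable coproducts} if every countable family in $\cP$ has a coproduct in $\cD$, and this coproduct belongs to $\cP$.
\end{defn}

For integers $a\le b$, put $\cP^{[a,b]}\coloneqq\cP[-b]*\cP[-b+1]*\cdots*\cP[-a]$.

\begin{lem}\label{iterate}
$(1)$ If $\cP$ is approximating, then $\cD^{\le b}\subseteq\cP^{[a,b]}*\cD^{\le a-1}$.

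$(2)$ If $\cP$ is closed under countable coproducts, then so is $\cP^{[a,b]}$.
\end{lem}
\begin{proof}
(1) Iterate the inclusion $\cD^{\le i}\subseteq\cP[-i]*\cD^{\le i-1}$.

(2) It suffices to show that the property passes from $\cX$ and $\cY$ to $\cX*\cY$. Given triangles $X_n\to Z_n\to Y_n\to X_n[1]$, complete the coproduct of their connecting morphisms to a triangle $\bigoplus X_n\to Z\to\bigoplus Y_n\to(\bigoplus X_n)[1]$. The coproduct injections extend to morphisms of triangles, which gives maps $Z_n\to Z$. By the five lemma, these induce an isomorphism $\Hom(Z,-)\simeq\prod_n\Hom(Z_n,-)$.
\end{proof}

The next lemma is the familiar argument showing that a ring has finite global dimension as soon as each of its modules has finite projective dimension.

\begin{lem}\label{uniform}
Let $\Phi$ be an additive functor from an additive category $\mathcal C$ to a triangulated category $\cE$ with a bounded $t$-structure. If $\cX\subseteq\mathcal C$ is closed under countable coproducts, then $\Phi(\cX)\subseteq\cE^{[-n,n]}$ for some $n\ge0$.
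\end{lem}
\begin{proof}
Otherwise, choose $X_n\in\cX$ with $\Phi(X_n)\notin\cE^{[-n,n]}$ for every $n$. The object $\Phi(\bigoplus_nX_n)$ lies in some $\cE^{[-m,m]}$. So does its retract $\Phi(X_m)$, a contradiction.
\end{proof}

\section{Uniqueness and existence of bounded $t$-structures}\label{sec3}

We begin with uniqueness, for which Lemma \ref{uniform} is enough.

\medskip
{\bf Proof of Theorem \ref{main}(1).} Let $(\cD^{\le0},\cD^{\ge1})$ be the restriction of $(\T_G^{\le0},\T_G^{\ge1})$ to $\T^b$, and let $(\cE^{\le0},\cE^{\ge1})$ be any bounded $t$-structure on $\T^b$. The heart $\cD^{[0,0]}$ is closed under coproducts by Lemma \ref{generated}. By Lemma \ref{uniform}, it is contained in some $\cE^{[-s,s]}$. Filtering objects by their cohomology gives $\cD^{\le0}\subseteq\cE^{\le s}$ and $\cD^{\ge1}\subseteq\cE^{\ge1-s}$. On taking left orthogonals, the second inclusion becomes $\cE^{\le-s}\subseteq\cD^{\le0}$. \hfill$\square$

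\medskip
The following lemma serves for both Theorem \ref{main}(2) and Theorem \ref{noether}. It is an abstract form of the lifting of $t$-structures in \cite[Lemmas 3.3 and 3.4]{CCZ} and \cite[Theorem 1.6]{BCRPZ}.

\begin{lem}\label{lift}
Let $\cD$ be a triangulated category with a bounded $t$-structure and an approximating class $\cP$. Let $\U$ be a triangulated subcategory with a bounded $t$-structure $(\U^{\le0},\U^{\ge1})$ such that $\cP\subseteq\U^{[-s,s]}$ for some $s\ge0$. Then the following hold for all $n\in\mathbb Z$.

$(1)$ $\Hom(\cD^{\le n-s},\U^{\ge n+1})=0$. In particular, $\cD^{\le n-s}\cap\U\subseteq\U^{\le n}$.

$(2)$ Each $M\in\cD$ fits into a triangle $K_n\xrightarrow{f_n}M\to Y_n\to K_n[1]$ with $K_n\in\U^{\le n}*\cD^{\le n-s}$ and $Y_n\in\U^{\ge n+1}$.

$(3)$ The morphism $f_{n-1}$ factors through $f_n$. If $f_n=0$, then $M\in\U$.
\end{lem}
\begin{proof}
Note first that
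\begin{equation}\label{window}
\cP^{[a,b]}\subseteq\U^{[a-s,\,b+s]}\quad\text{for all }a\le b.
\end{equation}

(1) Given $Y\in\U^{\ge n+1}$, choose $a\le n-s$ with $Y\in\cD^{\ge a}$. By Lemma \ref{iterate}(1) and \eqref{window}, we have $\cD^{\le n-s}\subseteq\U^{\le n}*\cD^{\le a-1}$. Both factors are left orthogonal to $Y$.

(2) By Lemma \ref{iterate}(1), $M$ belongs to
$$\U*\cD^{\le n-s-1}=\U^{\le n}*\U^{\ge n+1}*\cD^{\le n-s-1}.$$
By (1), $\Hom(\cD^{\le n-s-1},\U^{\ge n+1}[1])=0$. So \eqref{swap} allows us to interchange the last two factors, and this gives the triangle.

(3) By (1), $\Hom(K_n,\U^{\ge n+1})=0$ for every $n$. In particular, $\Hom(K_{n-1},Y_n)=0$, which yields the factorization. If $f_n=0$, then the identity of $K_n$ factors through $Y_n[-1]\in\U^{\ge n+2}$. Hence $K_n=0$ and $M\simeq Y_n$.
\end{proof}

\begin{thm}\label{abstract}
Let $\cD$ be a triangulated category with a bounded $t$-structure $(\cD^{\le0},\cD^{\ge1})$, and let $\cP$ be an approximating class that is closed under countable coproducts. If a triangulated subcategory $\U\supseteq\cP$ has a bounded $t$-structure $(\U^{\le0},\U^{\ge1})$, then $\U=\cD$ and the two $t$-structures are equivalent.
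\end{thm}
\begin{proof}
By Lemma \ref{uniform}, $\cP\subseteq\U^{[-s,s]}$ for some $s\ge0$. Thus Lemma \ref{lift} and \eqref{window} are available. The class $\mathcal W\coloneqq\cP^{[-s-1,\,s+1]}\subseteq\U$ is closed under countable coproducts by Lemma \ref{iterate}(2). We apply Lemma \ref{uniform} again, this time to the additive functor
$$H^0_\U\colon\ \U\longrightarrow\U^{[0,0]}\subseteq\cD$$
and the given $t$-structure on $\cD$. This provides $N\ge0$ with $H^0_\U(\mathcal W)\subseteq\cD^{\le N}$.

We claim that every $X\in\U^{[0,0]}$ is isomorphic to $H^0_\U(W)$ for some $W\in\mathcal W$. Choose $b\ge s+2$ with $X\in\cD^{\le b}$. Two applications of Lemma \ref{iterate}(1) give triangles
$$C\to X\to F\to C[1],\qquad W\to F\to F'\to W[1],$$
where $C\in\cP^{[s+2,\,b]}$, $F\in\cD^{\le s+1}$, $W\in\mathcal W$ and $F'\in\cD^{\le-s-2}$. Since $C$, $X$ and $W$ lie in $\U$, so do $F$ and $F'$. Now $C\in\U^{\ge2}$ by \eqref{window}, and $F'\in\U^{\le-2}$ by Lemma \ref{lift}(1). The long exact cohomology sequences therefore give
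$$X=H^0_\U(X)\simeq H^0_\U(F)\simeq H^0_\U(W),$$
as claimed.

It follows that $\U^{[0,0]}\subseteq\cD^{\le N}$. As the $t$-structure on $\U$ is bounded, we get $\U^{\le0}\subseteq\cD^{\le N}$. Let $M\in\cD$. In Lemma \ref{lift}(2) we now have $K_n\in\cD^{\le n+N}$. Since $M$ is bounded below, $f_n=0$ for $n\ll0$, and so $M\in\U$ by Lemma \ref{lift}(3). Thus $\U=\cD$, and $\cD^{\le-s}\subseteq\U^{\le0}\subseteq\cD^{\le N}$.
\end{proof}

{\bf Proof of Theorem \ref{main}(2).} We know that $\T^b$ has a bounded $t$-structure. Conversely, suppose that $\Tsb\subseteq\U\subseteq\T^-$ and that $(\U^{\le0},\U^{\ge1})$ is a bounded $t$-structure on $\U$. Choose $r$ with $G\in\U^{\le r}$. If $Y\in\U^{\ge m}$, then $\Hom(G[-i],Y)=0$ for all $i<m-r$; that is, $Y\in\T_G^{\ge m-r}$. Hence $\U\subseteq\T^b$.

Take $A$ as in Definition \ref{weak} and put $\cP\coloneqq\gen{G}^{[-A,A]}$. Then $\cP\subseteq\U\subseteq\T^b$, and $\cP$ is closed under coproducts. Each $F\in\T_G^{\le0}\cap\T^b$ fits into a triangle $P\to F\to F'\to P[1]$ with $P\in\cP$ and $F'\in\T_G^{\le-1}$, and here $F'\in\T^b$ automatically. So $\cP$ is an approximating class in $\T^b$, and Theorem \ref{abstract} gives $\U=\T^b$. \hfill$\square$

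\medskip
{\bf Proof of Corollary \ref{app}.} (1) Let $\cD=\Db{R\Mod}$. Brutal truncation of projective resolutions shows that $R\Proj$ is approximating in $\cD$. Dually, $R\Inj$ is approximating in $\cD\op$. These classes are closed under coproducts in $\cD$ and $\cD\op$, respectively. By Theorem \ref{abstract}, each of $\Kb{R\Proj}$ and $\Kb{R\Inj}$ has a bounded $t$-structure exactly when it equals $\cD$. This means that all modules have finite projective, respectively injective, dimension. Either condition is equivalent to finite left global dimension.

(2) By \cite[Theorem 3.2]{N24}, $\T=\Dqc(X)$ is weakly approximable, its compact generators $G$ are perfect complexes, and its standard $t$-structure is equivalent to $(\T_G^{\le0},\T_G^{\ge1})$. In particular, $\Tsb\subseteq\T^b$. By Theorem \ref{main}(2), we only have to decide when equality holds.

Suppose that $\Tsb=\T^b$. Let $M$ be the direct sum, over all $x\in X$, of the direct images of the residue fields $k(x)$. This quasi-coherent sheaf lies in some $\gen{G}^{[-n,n]}$. If $G$ has Tor-amplitude in $[a,b]$, then every object of $\gen{G}^{[-n,n]}$ has Tor-amplitude in $[a-n,b+n]$. So for every $x$, the summand $k(x)$ of $M_x$ has flat dimension at most $n-a$ over $\mathscr O_{X,x}$. Thus $X$ is regular of dimension at most $n-a$.

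Conversely, let $X$ be regular of dimension $d<\infty$ (compare \cite[Lemma 4.4]{CCZ}). Every quasi-coherent sheaf embeds into a quasi-coherent injective $\mathscr O_X$-module, and injectivity of quasi-coherent sheaves is detected on stalks \cite[II.7]{H}. Hence $\Ext^i$ vanishes between quasi-coherent sheaves for $i>d$. Given $M\in\T^b$, Lemma \ref{iterate}(1) provides a triangle $C\to M\to F\to C[1]$ with $C\in\Tsb$ and $F\in\T^b$ concentrated in arbitrarily low degrees. We can therefore arrange that $\Hom(M,F)=0$. Then $M$ is a direct summand of $C$, and $M\in\Tsb$. \hfill$\square$

\section{Bounded $t$-structures over Noether algebras}\label{sec4}

Throughout this section, $\Lambda$ is a module-finite algebra over a commutative noetherian ring $R$. We work in the homotopy category $\cK$ of \emph{all} complexes of finitely generated projective left $\Lambda$-modules. We identify $\cD\coloneqq\Db{\Lambda\fmod}$, with its standard $t$-structure, with the subcategory of $\cK$ given by bounded above complexes with bounded cohomology. The brutal truncations of $V\in\cK$ form triangles $\sigma_{\ge r}V\to V\to\sigma_{<r}V\to(\sigma_{\ge r}V)[1]$. In particular, $\cP\coloneqq\Lambda\proj$ is approximating in $\cD$.

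Fix a triangulated subcategory $\U$ with $\Kb{\Lambda\proj}\subseteq\U\subseteq\cD$, a bounded $t$-structure $(\U^{\le0},\U^{\ge1})$ on it, and $s\ge0$ with $\Lambda\in\U^{[-s,s]}$. Then $\cP\subseteq\U^{[-s,s]}$, so Lemma \ref{lift} and \eqref{window} apply. Define
$$\cY^{\ge n}\coloneqq\{Y\in\cK\mid\Hom_\cK(\U^{\le n-1},Y)=0\}.$$
This class is closed under extensions and contains $\U^{\ge n}$ and $\cY^{\ge n+1}$. Moreover, $\cY^{\ge n+1}[1]=\cY^{\ge n}$.

We first show that the truncations of $\U$ extend to complexes that are unbounded to the right.

\begin{lem}\label{right}
Every bounded below complex $V\in\cK$ lies in $\U^{\le n}*\cY^{\ge n+1}$, for every $n\in\mathbb Z$.
\end{lem}
\begin{proof}
We check first that a complex $V'\in\cK$ concentrated in degrees $\ge m+s$ belongs to $\cY^{\ge m}$. Let $X\in\U^{\le m-1}$, and choose $r$ such that $X$ is represented by a complex concentrated in degrees $<r$. Then $\Hom(X,\sigma_{\ge r}V')=0$ for degree reasons. Also $\Hom(X,\sigma_{<r}V')=0$, because the bounded complex $\sigma_{<r}V'$ lies in $\U^{\ge m}$ by \eqref{window}. So $\Hom(X,V')=0$.

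Now truncate $V$ brutally at $r=n+s+2$. This shows that $V$ belongs to
$$\cY^{\ge n+2}*\U=\cY^{\ge n+2}*\U^{\le n}*\U^{\ge n+1}\subseteq\U^{\le n}*\cY^{\ge n+2}*\U^{\ge n+1}\subseteq\U^{\le n}*\cY^{\ge n+1},$$
where the first inclusion holds by \eqref{swap}.
\end{proof}

The next lemma replaces the coproduct argument. It is modelled on the way in which Auslander and Reiten build approximations of arbitrary modules from those of the simple modules \cite[Section 3]{AR}. In our situation, each extension costs one shift, so the length of the filtration must be bounded.

\begin{lem}\label{devissage}
Let $\mathcal V\subseteq\cK$ be a finite set of bounded below complexes, and let $\cQ$ be the class of finite direct sums of objects of $\mathcal V$. For each $L\ge1$, there is $N\ge0$ with $\cQ^{*L}\cap\U^{\le0}\subseteq\cD^{\le N}$.
\end{lem}
\begin{proof}
Apply Lemma \ref{right} to the finitely many pairs $(V,n)$ with $V\in\mathcal V$ and $0\le n<L$, and choose $N\ge 0$ such that $\cD^{\le N}$ contains the first terms of all the resulting triangles. With $\cZ_n\coloneqq\U^{\le n}\cap\cD^{\le N}$, we then have
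$$\cQ\subseteq\cZ_n*\cY^{\ge n+1}\qquad(0\le n<L).$$
We show by induction that $\cQ^{*j}\subseteq\cZ_{j-1}*\cY^{\ge1}$ for $1\le j\le L$. For $j=1$ this is the case $n=0$ above. Let $1\le j<L$. Since $\Hom(\cZ_{j-1},\cY^{\ge j+1}[1])=0$, it follows from \eqref{swap} that
$$\cQ*\cQ^{*j}\subseteq\cZ_j*\cY^{\ge j+1}*\cZ_{j-1}*\cY^{\ge1}\subseteq\cZ_j*\cZ_{j-1}*\cY^{\ge j+1}*\cY^{\ge1}\subseteq\cZ_j*\cY^{\ge1}.$$

Thus each $W\in\cQ^{*L}$ fits into a triangle $Z\to W\to Y\to Z[1]$ with $Z\in\cD^{\le N}$ and $Y\in\cY^{\ge1}$. If $W\in\U^{\le0}$, then $W\to Y$ is zero. So $W$ is a direct summand of $Z$.
\end{proof}

\begin{prop}\label{local}
For each maximal ideal $\m$ of $R$, there is an integer $N_\m\ge0$ such that $H^i(X)_\m=0$ for all $X\in\U^{\le0}$ and all $i>N_\m$.
\end{prop}
\begin{proof}
Write $\m=(x_1,\dots,x_t)$. The algebra $\overline\Lambda=\Lambda/\m\Lambda$ is finite-dimensional over $R/\m$. Choose $\ell\ge1$ with $(\operatorname{rad}\overline\Lambda)^\ell=0$, and put $L=\ell(2s+t+1)$. For each simple right $\overline\Lambda$-module $S$, up to isomorphism, fix a resolution $P_S$ by finitely generated projective right $\Lambda$-modules. The functor $(-)^*=\Hom_\Lambda(-,\Lambda)$ is an exact duality between $\cK$ and its analogue for right modules. Let $N_\m$ be the integer given by Lemma \ref{devissage} for $L$ and the finite set
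$$\mathcal V=\{(P_S[-j])^*\mid S\text{ as above},\ -s\le j\le s+t\}.$$

Let $X\in\U^{\le0}$ be represented by a bounded above complex. The complex $X'\coloneqq\sigma_{\ge-s}X$ is bounded, so it lies in $\U$. Hence $\sigma_{<-s}X\in\U\cap\cD^{\le-s-1}\subseteq\U^{\le-1}$ by Lemma \ref{lift}(1), and therefore $X'\in\U^{\le0}$.

Let $W$ be the tensor product over $R$ of $X'$ with the Koszul complex on $x_1,\dots,x_t$, placed in degrees $-t,\dots,0$. It arises from $X'$ by successively taking the cones of multiplication by $x_1,\dots,x_t$. So $W$ is a bounded complex in $\U^{\le0}$, concentrated in degrees $\ge-s-t$, on which every element of $\m$ acts null-homotopically. Consider the finitely generated right modules
$$H^j(W^*)=\Hom_\cK(W,\Lambda[j]).$$
They are annihilated by $\m$. They vanish for $j>s+t$ for degree reasons. They also vanish for $j<-s$, because then $\Lambda[j]\in\U^{\ge1}$.

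Filter $W^*$ by its cohomology modules, and each of these by its radical series over $\overline\Lambda$. In $\Db{\Lambda\op\fmod}$, this expresses $W^*$ as an $L$-fold extension of finite direct sums of objects $S[-j]$ with $-s\le j\le s+t$. Passing to projective resolutions and dualizing, we obtain $W\in\cQ^{*L}$. By Lemma \ref{devissage}, $W\in\cD^{\le N_\m}$.

Suppose that $H^i(X)_\m\ne0$ for some $i>N_\m$, and take $i$ maximal. The complexes $X$ and $X'$ have the same cohomology in positive degrees. So $H^i(X)_\m$ is the top cohomology of $X'_\m$, and
$$H^i(W)_\m\simeq H^i(X)_\m/\m H^i(X)_\m.$$
This is nonzero by Nakayama's lemma, a contradiction.
\end{proof}

{\bf Proof of Theorem \ref{noether}.} We have to show that, in the setting of this section, every $M\in\cD$ belongs to $\U$. Let $f_n\colon K_n\to M$ be as in Lemma \ref{lift}(2), and let $I_n\subseteq R$ be the annihilator of the element $f_n\in\Hom_\cD(K_n,M)$. By Lemma \ref{lift}(3), $I_n\subseteq I_{n-1}$ for all $n$.

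Let $\m$ be a maximal ideal. Since $K_n\in\U^{\le n}*\cD^{\le n-s}$, Proposition \ref{local} gives $H^i(K_n)_\m=0$ for $i>n+N_\m$. Morphisms in $\Db{\Lambda\fmod}$ commute with localization, so
$$\Hom_\cD(K_n,M)_\m\simeq\Hom_{\D{\Lambda_\m\Mod}}\big((K_n)_\m,M_\m\big)=0\qquad\text{for }n\ll0.$$
For such $n$, we have $I_n\not\subseteq\m$. Thus the ideal $\bigcup_nI_n$ lies in no maximal ideal, and so it contains $1$. This means that $f_n=0$ for some $n$, and $M\in\U$ by Lemma \ref{lift}(3).

For the last assertion, recall that an Artin algebra has finite global dimension if and only if its simple modules have finite projective dimension. \hfill$\square$

\section{Bounded $t$-structures without regularity}\label{sec5}

In this section we prove Theorem \ref{sharp}. Let $k$ be a field.

\subsection{A category that is not weakly approximable}

We construct a sequence of categories on which truncation obeys a uniform estimate, although their hearts involve more and more shifts of the generator. We then combine them into a single category.

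Define words in the letters $+$ and $-$ by
$$w_0=\varnothing,\qquad w_1=+,\qquad w_{d+1}=w_d\,\underbrace{-\cdots-}_{d-1}\,w_d\quad(d\ge1).$$
Let $n_d$ be the length of $w_d$. Let $h_d\colon\{0,\dots,n_d\}\to\mathbb Z$ be the walk that starts at $0$ and moves by $\pm1$ as prescribed by $w_d$. For instance, $h_3$ takes the values $0,1,2,1,2,3$. By induction,
$$h_d(0)=0,\qquad h_d(n_d)=d,\qquad 1\le h_d(i)\le d\quad\text{for }i>0.$$
The following property says that after climbing to a given height from far below, the walk has to go back down almost as far before it can climb any higher.

\begin{lem}\label{walk}
Let $h=h_d$ and $0\le t<p<q\le n_d$. If $h(i)<h(p)$ for all $t\le i<p$, and $h(p)<h(q)$, then $\min_{p\le i\le q}h(i)\le h(t)+1$.
\end{lem}
\begin{proof}
There is nothing to prove for $d\le1$. Assume the claim for some $d\ge1$, and let $h=h_{d+1}$. Put $c=n_d$ and $c'=n_d+d-1$. Then $h=h_d$ on $[0,c]$, the walk $h$ descends from $d$ to $1$ on $[c,c']$, and $h(c'+i)=h_d(i)+1$.

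We may assume that $q$ is the least index after $p$ with $h(q)>h(p)$. Then $h(q-1)<h(q)$, so $q\le c$ or $q>c'$. If $q\le c$ or $t\ge c'$, the induction hypothesis applies to the first or second copy of $w_d$. So let $t<c'<q$.

If $p\le c'$, then the minimum is at most $h(c')=1\le h(t)+1$. If $p>c'$, then $t\ne0$, since otherwise $d=h(c)<h(p)<h(q)\le d+1$. Hence $h(t)\ge1=h(c')$. Applying the induction hypothesis to $c'<p<q$, we see that the minimum is at most $h(c')+1\le h(t)+1$.
\end{proof}

Let $\T_d$ be the unbounded derived category of all $k$-linear representations of the quiver $0\to1\to\cdots\to n_d$. For $i\le j$, let $M_{i,j}$ be the interval representation supported on $[i,j]$; put $M_{i,j}=0$ for $i>j$, and $S_i=M_{i,i}$. The path algebra is hereditary and representation-finite. Hence every object of $\T_d$ is the coproduct of its shifted cohomologies, and by \cite{RT} it is a coproduct of shifts of the $M_{i,j}$. The complex $\mathbb R\!\Hom(S_t,M)$ is given by the structure map $M(t)\to M(t+1)$, where $M(n_d+1)=0$. Thus
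\begin{equation}\label{ext}
\Ext^r(S_t,M_{i,j})\ne0\quad\Longleftrightarrow\quad(r,t)=(0,j)\ \text{ or }\ (r,t)=(1,i-1).
\end{equation}

The object $G_d\coloneqq\bigoplus_tS_t[h_d(t)]$ is a compact generator of $\T_d$. Since the steps of $h_d$ are $\pm1$, it follows from \eqref{ext} that $\Hom(G_d,G_d[i])=0$ for $i\ne0,2$. We equip $\T_d$ with the $t$-structure $(\T_d^{\le0},\T_d^{\ge1})$ generated by $G_d$. The set of \emph{levels} of $X\in\T_d$ is defined by
$$\lev(X)\coloneqq\{n+h_d(t)\mid H^n(X)(t)\ne0\},$$
where $H^n$ denotes ordinary cohomology.

\begin{lem}\label{levels}
$(1)$ For $-\infty\le a\le b<\infty$, we have $\gen{G_d}^{[a,b]}=\{X\in\T_d\mid\lev(X)\subseteq[a,b]\}$.

$(2)$ If $m\ge0$ and $\lev(X)\subseteq[-m,m]$, then $\lev(\tau^{\ge1}X)\subseteq[-m-1,m]$.

$(3)$ The object $L_d\coloneqq M_{0,n_d}[d]$ lies in the heart of $\T_d$, and $-d\in\lev(L_d)$.
\end{lem}
\begin{proof}
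(1) The right-hand side contains $G_d[-i]$ for $a\le i\le b$, and it is closed under coproducts, summands and extensions. Conversely, $M_{i,j}[-n]$ is an iterated extension of the $S_t[-n]$ with $i\le t\le j$, and $S_t[-n]$ is a summand of $G_d[-n-h_d(t)]$.

(2) The functor $\tau^{\ge1}$ preserves coproducts by Lemma \ref{generated}, so we may assume that $X=M_{i,j}[-n]$. Put $g=h_d+n$. Then $\lev(X)=g([i,j])$. For $i'\le j'$ and $r\in\mathbb Z$, we have
$$\Hom(G_d[-r],M_{i',j'}[-n])=\bigoplus_t\Ext^{r-g(t)}(S_t,M_{i',j'}).$$
So \eqref{ext} gives
\begin{equation}\label{coaisle}
M_{i',j'}[-n]\in\T_d^{\ge1}\quad\Longleftrightarrow\quad g(j')\ge1,\ \text{ and either }i'=0\text{ or }g(i'-1)\ge0.
\end{equation}

If $g\le0$ on $[i,j]$, then $\tau^{\ge1}X=0$ by (1). Otherwise, let $j'$ be the largest index in $[i,j]$ with $g(j')\ge1$. Let $i'\le i$ be the smallest index such that $g<0$ on the possibly empty interval $[i',i-1]$. Then $Y\coloneqq M_{i',j'}[-n]$ belongs to $\T_d^{\ge1}$ by \eqref{coaisle}. The composite $M_{i,j}\twoheadrightarrow M_{i,j'}\hookrightarrow M_{i',j'}$ defines a morphism $X\to Y$. Its fibre has cohomology $M_{j'+1,j}$ in degree $n$ and $M_{i',i-1}$ in degree $n+1$. All levels of this fibre are $\le0$, so it lies in $\T_d^{\le0}$ by (1). Hence $Y\simeq\tau^{\ge1}X$.

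It remains to show that $g(t)\ge-m-1$ for $i'\le t<i$. Let $p$ be the least index after $t$ with $g(p)\ge0$. Then $g(p)=0$ and $i\le p<j'$. Applying Lemma \ref{walk} to $t<p<j'$, we obtain $g(t)+1\ge\min_{[p,j']}g\ge-m$.

(3) We have $\lev(L_d)=\{-d,\dots,0\}$, so $L_d\in\T_d^{\le0}$ by (1). By \eqref{coaisle} with $n=1-d$, also $L_d[-1]\in\T_d^{\ge1}$.
\end{proof}

{\bf Proof of Theorem \ref{sharp}(1).} For each $d\ge1$, Keller's theorem \cite[Section 4.3]{K} provides a differential graded (DG) $k$-algebra $B_d$ and a triangle equivalence $\D{B_d}\simeq\T_d$ sending $B_d$ to $G_d$. We treat these equivalences as identifications. Note that $\T_0=\D{k}$ and $G_0=k$. Let
$$\Gamma\coloneqq k\cdot1\oplus\bigoplus_{d\ge1}B_d$$
be the DG algebra obtained by adjoining a unit to $\bigoplus_dB_d$. Put $\T=\D{\Gamma}$ and $G=\Gamma$. Then $\Hom(G,G[i])=H^i(\Gamma)$ vanishes for $i\ne0,2$. In particular, $G\in\T_G^{\ge0}$, and hence $\Tsb\subseteq\T^b$.

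The unit $e_d$ of $B_d$ is a central idempotent cocycle in $\Gamma$. For a DG $\Gamma$-module $X$, put $\pi_d(X)=e_dX$ for $d\ge1$, and define $\pi_0(X)$ by the exact sequence
\begin{equation}\label{glue}
0\longrightarrow\bigoplus_{d\ge1}\pi_d(X)\longrightarrow X\longrightarrow\pi_0(X)\longrightarrow0.
\end{equation}
This sequence stays exact after taking cohomology, because the $e_d$ are orthogonal idempotents. We thus obtain coproduct-preserving triangle functors $\pi_d\colon\T\to\T_d$ with $\pi_d(G)=G_d$, for all $d\ge0$. Set $\lev(X)=\bigcup_{d\ge0}\lev(\pi_dX)$. For $-\infty\le a\le b<\infty$, we claim that
\begin{equation}\label{compare}
X\in\gen{G}^{[a,b]}\quad\Longrightarrow\quad\lev(X)\subseteq[a,b]\quad\Longrightarrow\quad X\in\gen{G}^{[a-1,b]}.
\end{equation}
The first implication follows from Lemma \ref{levels}(1). For the second, consider the restriction functors along $\Gamma\to B_d$ and $\Gamma\to k$, which preserve coproducts and triangles. They send $B_d$ to a summand of $G$, and $k$ to the cone of $\bigoplus_dB_d\to\Gamma$, which lies in $\gen{G}^{[-1,0]}$. Now use Lemma \ref{levels}(1) and \eqref{glue}.

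By \eqref{compare}, $\Tsb$ consists of the objects with a bounded set of levels, and $X\in\T_G^{\le0}$ if and only if $\pi_dX\in\T_d^{\le0}$ for all $d$. Further, $X\in\T_G^{\ge1}$ means that $H^i(X)=0$ for all $i\le0$. By \eqref{glue}, this holds if and only if $\pi_dX\in\T_d^{\ge1}$ for all $d$. Consequently, every $\pi_d$ commutes with $\tau^{\ge1}$. Since the estimate in Lemma \ref{levels}(2) is independent of $d$, the functor $\tau^{\ge1}$ preserves $\Tsb$. So $(\T_G^{\le0},\T_G^{\ge1})$ restricts to a $t$-structure on $\Tsb$, and this is bounded because $\Tsb\subseteq\T^b$.

On the other hand, by Lemma \ref{levels}(3), the DG $\Gamma$-module $\bigoplus_{d\ge1}L_d$ lies in the heart of $\T$ and has an unbounded set of levels. It therefore belongs to $\T^b$ but not to $\Tsb$. \hfill$\square$

\subsection{A coherent ring that is regular on one side only}

Let $J$ be the nonunital $k$-algebra with basis $\{e_i,a_i\mid i\ge1\}$, in which the only nonzero products of basis elements are
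$$e_ie_i=e_i,\qquad e_{i+1}a_i=a_i=a_ie_i.$$
This is the familiar radical square zero algebra of the quiver $1\to2\to3\to\cdots$. Let $R=k\cdot1\oplus J$ be obtained by adjoining a unit, and put $a_0=0$. Then $Re_i=ke_i\oplus ka_i$ and $e_iR=ke_i\oplus ka_{i-1}$. Let $S_i=Re_i/ka_i$ and $S'_i=e_iR/ka_{i-1}$ be the corresponding simple left and right modules, and put $S'_0=0$. There are exact sequences
\begin{equation}\label{simples}
0\to S_{i+1}\to Re_i\to S_i\to0,\qquad0\to S'_{i-1}\to e_iR\to S'_i\to0.
\end{equation}

\begin{lem}\label{ring}
$(1)$ The ring $R$ is left and right coherent, and right regular.

$(2)$ $\Hom_{\D{R\Mod}}(S_1[n],Y)=0$ for all $Y\in\Kb{R\Proj}$ and $n\in\mathbb Z$.
\end{lem}
\begin{proof}
(1) Put $\epsilon_n=e_1+\cdots+e_n$, so that $J=\bigcup_n\epsilon_nR=\bigcup_nR\epsilon_n$. Let $I$ be a finitely generated right ideal. If $I\subseteq J$, then $I\subseteq\epsilon_nR$ for some $n$. Otherwise, $I$ contains an element $1-x$ with $x\in R\epsilon_n$ for some $n$. Then $1-\epsilon_n=(1-x)(1-\epsilon_n)\in I$, and so $I=(1-\epsilon_n)R\oplus(I\cap\epsilon_nR)$.

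In both cases, $I$ is the direct sum of a finitely generated projective module and a module of finite length whose composition factors are among the $S'_i$. The same argument applies to left ideals, with the $S_i$ in place of the $S'_i$. By \eqref{simples}, all these simple modules are finitely presented. Hence $R$ is coherent on both sides.

Again by \eqref{simples}, each $S'_i$ has finite projective dimension. So the same is true of all finitely generated right ideals, hence of all finitely generated submodules of free right modules, and hence of all finitely presented right modules.

(2) Splicing the sequences \eqref{simples} gives a projective resolution $\cdots\to Re_2\to Re_1$ of $S_1$. So for a free module $F$, the complex $\mathbb R\!\Hom_R(S_1,F)$ is a direct sum of copies of
$$0\longrightarrow e_1R\xrightarrow{\ a_1\cdot\ }e_2R\xrightarrow{\ a_2\cdot\ }e_3R\longrightarrow\cdots.$$
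This complex is exact, since the $i$th map sends $e_i$ to $a_i$ and $a_{i-1}$ to $0$. The assertion follows by passing to summands, shifts and extensions.
\end{proof}

{\bf Proof of Theorem \ref{sharp}(2).} By Lemma \ref{ring}(1), $\Kb{R\op\proj}\simeq\Db{R\op\fmod}$ has a bounded $t$-structure. The duality $\Hom(-,R)$ transports it to a bounded $t$-structure on $\Kb{R\proj}$. However, the finitely presented left module $S_1$ has infinite projective dimension, since otherwise Lemma \ref{ring}(2) with $Y=S_1$ would give $S_1=0$. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{sharp}(3).} Let $e=1-e_1$. The functor $j^*\colon\T\to\D{eRe\Mod}$, $X\mapsto eX$, has the fully faithful right adjoint $j_*=\mathbb R\!\Hom_{eRe}(eR,-)$. Let $\U$ be the essential image of $\Db{eRe\Mod}$ under $j_*$. Then $\U\subseteq\T^+$, and $\U\simeq\Db{eRe\Mod}$ has a bounded $t$-structure. Since $eS_1=0$, adjunction gives $\Hom(S_1[n],\U)=0$ for all $n$. In particular, $S_1\notin\U$, and so $\U\ne\T^b$.

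Let $Y\in\Tsb$, and let $C\in\T^+$ be the cone of the unit $Y\to j_*j^*Y$. Then $j^*C=0$. So the cohomology modules of $C$ are modules over $R/ReR\simeq k$, that is, direct sums of copies of $S_1$. If $C\ne0$, its lowest nonzero cohomology yields a nonzero morphism $S_1[n]\to C$ for some $n$. But all such morphisms vanish, by Lemma \ref{ring}(2) and the previous paragraph. Hence $C=0$ and $Y\in\U$. This shows that $\Tsb\subseteq\U$. \hfill$\square$

\end{document}
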